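\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\GIP}{G^{\mathrm{IP}}}
\newcommand{\GAI}{G^{\mathrm{AI}}}
\allowdisplaybreaks

\title[How Much Must an AI Clone Know?]{How Much Must an AI Clone Know?\\ A Square-Root Law for Matching Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A platform that matches people through AI clones can search an unlimited pool, but it knows each person imperfectly. \citet{Liang} shows, for one model of noise, that such a platform is worth less than two in-person meetings when people have many attributes. This paper determines how much a clone must know for that conclusion to reverse. In two-sided markets where payoffs are linear in $k$ attributes of the partner, the threshold is $\sqrt{k}$ bits per person. For all populations and all tastes, every outcome of $m$ in-person meetings can be replicated by clones that carry $O(\sqrt{km}\log m)$ bits: each type on each side receives exactly the same expected payoff. A share $1-\eps$ of each type's gain takes only $\log m+\sqrt{(k/2)\log m\log(1/\eps)}$ nats, and the leading constant is optimal. Conversely, in a high-dimensional Euclidean market, clones that carry less than $0.19\sqrt{k}$ nats are worth less than two meetings, however they are built.
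\end{abstract}

\maketitle

\section{Introduction}

Platforms for hiring and dating are beginning to represent their users by AI clones, which are built from personal data and compared with one another in place of the users. A clone can be compared with millions of candidates, while a person can meet only a few. But a meeting reveals how well two people suit each other, and a clone reveals only what it has learned. Can scale make up for what the clones do not know?

\citet{Liang} poses this question and measures a platform by its \emph{AI-equivalent sample size}, the number of in-person meetings needed to beat it when its pool is unlimited. In her model, personalities are uniform on the $k$-dimensional unit ball and clones add Gaussian noise of fixed variance. She proves that two meetings suffice once $k$ is large. This leaves open whether high dimension defeats AI-mediated search as such or only clones of that kind, and how good clones would have to be for the platform to win.

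This paper answers these questions for arbitrary populations, arbitrary tastes over $k$ attributes, and arbitrary cloning technologies. The quality of a clone is the information $B$ that it carries about its owner. One might expect that a useful clone must know a fixed fraction of the attributes, so that $B$ must be of order $k$. The correct order is $\sqrt{k}$:
\begin{quote}
\emph{The AI-equivalent sample size tends to infinity, uniformly over all markets with $k$ attributes, if and only if $B/\sqrt{k}$ tends to infinity.}
\end{quote}
Thus a vanishing amount of information per attribute can replace any fixed number of meetings. Gaussian clones with fixed noise fail because the information they carry stays bounded as $k$ grows.

In the model, both sides of the market search and everyone must be matched, so the platform cannot send the same good candidate to all of its users. In-person search is any procedure in which each person meets at most $m$ random others and is matched to one of them. The final matching may be stable, efficient, or selected in any other way.

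The first result, Theorem \ref{thm:exact}, says that every such procedure can be replicated by a platform whose clones carry $O(\sqrt{km}\log m)$ bits. Each type of person on each side obtains exactly the expected payoff that in-person search would have delivered, and no transfers are needed. The implied constant is absolute. It does not depend on the distribution of types or on the size of the stakes.

The second result, Theorem \ref{thm:approx}, shows that the number of meetings enters only through its logarithm if each type settles for a share $1-\eps$ of its gain over random matching. For example, in any market with $10{,}000$ attributes, clones that carry $240$ bits can give every type $90\%$ of its gain from ten meetings. Two lower bounds complete the picture. Proposition \ref{prop:sphere} shows that order $\sqrt{k}$ is necessary in a two-sided version of Liang's Euclidean market, and Proposition \ref{prop:sharp} shows that the leading constant in Theorem \ref{thm:approx} cannot be improved.

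Section \ref{sec:model} sets up the model and Section \ref{sec:main} states these results. Section \ref{sec:ext} considers finite pools and platforms that only draw up shortlists. Section \ref{sec:conc} concludes, and the proofs are in the appendix.

\subsection{Technological Context}

Clones are built in many ways, for instance from interviews \citep{Park} or from records of past behavior, and these methods change quickly. For this reason I do not fix a model of noise. A clone is any random signal about its owner, and its quality is the mutual information between the two, as in the theory of rational inattention \citep{Sims}. The measure has a concrete meaning. A clone built from the answers to $b$ yes-or-no questions carries at most $b$ bits. Conversely, any signal that carries $b$ bits can be generated from a randomized, adaptive questionnaire of expected length at most $b+\log_2(b+1)+5$ \citep{LiElGamal}.

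\subsection{Related Literature}

The closest paper is \citet{Liang}, from which I take the question and the measure of a platform's value. \citet{DongLuoXu} build on her spatial model to compare manual and delegated product search. \citet{DongJK} trade off the information a user gives an AI assistant against the number of products it recommends, and \citet{PengGarg} study large matching markets with noisy evaluations. These papers analyze particular forms of noise. The guarantees here hold for every population, and the lower bounds hold for every form of noise.

The paper also relates to work on the communication needed to clear matching markets \citep{ABKS,Shi}, where small communication bounds are obtained under structural assumptions on the distribution of preferences. The platforms constructed here sort people into classes and match at random within each class. This is the coarse matching of \citet{McAfee}, who shows that two classes can capture half of the gain from sorting when types are one-dimensional and satisfy hazard rate conditions.

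Technically, the results concern a label that accounts for the dependence between two random variables, a problem that goes back to \citet{Wyner}. Its connection with canonical correlations is known for Gaussian vectors; see \citet{GastparSula}. My decomposition combines those correlations with concavification \citep{KG}, and its small linear tilts are in the spirit of the stochastic localization of \citet{Eldan}.

A square root of the rank also appears in work on the log-rank conjecture. \citet{Lovett} finds constant submatrices of density $\exp(-O(\sqrt r\log r))$ in Boolean matrices of rank $r$. \citet{Rothvoss} gives a direct proof, \citet{ST} remove the logarithm, and \citet{BKS} and \citet{HMST} obtain versions for other matrices. These results find a single submatrix, and they either use a gap in the values of the entries or measure error against a norm of the matrix. Here the whole market must clear, payoffs are arbitrary real numbers, and Theorem \ref{thm:exact} allows no error for any type. Its proof borrows from \citet{ST} the idea of working through geometrically spaced densities. The example behind Proposition \ref{prop:sharp} is modeled on the orthogonality problem of \citet{Sherstov}.

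\section{Model}\label{sec:model}

\subsection{Setting}

A market has two sides of equal mass. Types $X\sim\mu$ and $Y\sim\nu$ on the two sides lie in compact metric spaces. A person of type $x$ has \emph{attributes} $a(x)\in\R^k$ and \emph{tastes} $\alpha(x)\in\R^k$. A person of type $y$ has attributes $b(y)\in\R^k$ and tastes $\beta(y)\in\R^k$. If they match, their payoffs are
\[
u_1(x,y)=\alpha_0(x)+\ip{\alpha(x)}{b(y)},\qquad
u_2(x,y)=\beta_0(y)+\ip{\beta(y)}{a(x)}.
\]
All of these functions are continuous and otherwise arbitrary.

An \emph{outcome} is a joint distribution $\pi$ of matched types, with marginals $\mu$ and $\nu$. Random matching is the outcome $\mu\otimes\nu$. The \emph{gain} of a type under $\pi$ is its expected payoff minus its expected payoff under random matching. The average gain is
\[
G(\pi)=\tfrac12\E_\pi[u_1+u_2]-\tfrac12\E_{\mu\otimes\nu}[u_1+u_2].
\]

Under \emph{in-person search}, equally many people on each side are drawn independently. A schedule that is independent of their types lets each of them meet at most $m$ people on the other side. Everyone is then matched to someone they met, by a possibly random rule that may depend on all types. The distribution of a uniformly chosen matched pair is an \emph{$m$-meeting outcome}.

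Under \emph{AI-mediated search}, each person has one clone, generated at random from his or her type. Write $S$ for the clone of $X$ and $T$ for the clone of $Y$. A \emph{platform} consists of these two signals and a rule for matching clones. The pool is unlimited, so the rule may be any coupling of the distributions of $S$ and $T$. The platform sees only clones. Hence, given $(S,T)$, the matched types are independent, with posterior distributions $\mu_S$ and $\nu_T$.

The platform has \emph{information} $(B_1,B_2)$ if
\[
I(X;S)=\E\, D(\mu_S\|\mu)\le B_1,\qquad I(Y;T)=\E\, D(\nu_T\|\nu)\le B_2,
\]
where $D$ is relative entropy. It has information $B$ if this holds with $B_1=B_2=B$. Logarithms are natural, so the unit is the nat, about $1.44$ bits. A \emph{pooling platform} is one with $S=T$: a clone is the label of a pool, and people are matched at random within pools.

\subsection{Value of AI-Mediated Search}

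Let $\GIP(m)$ be the average gain when people meet in random groups of $m$ from each side and each group is matched to maximize its total payoff. Let $\GAI(B)$ be the supremum of the average gain over platforms with information $B$. The following definition adapts that of \citet{Liang}.

\begin{definition}
The \emph{AI-equivalent sample size} $m^*(B)$ is the smallest $m$ such that $\GIP(m)>\GAI(B)$. It is infinite if there is no such $m$.
\end{definition}

Since $\GIP(1)=0$, we always have $m^*(B)\ge2$. A comparison of averages can hide losses to some types, so the main results use a stronger notion.

\begin{definition}
A platform with outcome $\pi'$ \emph{replicates} an outcome $\pi$ if, almost surely,
\[
\E_{\pi'}[b(Y)\mid X]=\E_\pi[b(Y)\mid X]
\quad\text{and}\quad
\E_{\pi'}[a(X)\mid Y]=\E_\pi[a(X)\mid Y].
\]
\end{definition}

Each type is then indifferent between $\pi'$ and $\pi$, whatever its tastes.

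\subsection{Interpretation of Model}

\begin{example}[Hiring]
Workers have $k$ skills and jobs have $k$ amenities. Each firm weights the skills in its own way, and each worker weights the amenities. Skills, amenities and weights can be clustered, skewed or correlated in any manner within a person or firm.
\end{example}

\begin{example}[Dating]
Each person has a personality $z\in\R^d$ and a target $z^*\in\R^d$, and receives $-\|z^*-z'\|^2$ from a partner with personality $z'$. This payoff is linear in the $k=d+1$ attributes $(z',\|z'\|^2)$. If people also put their own weights on the coordinates, then $k=2d$ attributes suffice.
\end{example}

\begin{example}[The spherical market]
Types on both sides are uniform on the unit sphere in $\R^k$, and both partners receive $-\frac12\|x-y\|^2=\ip{x}{y}-1$. Thus $G(\pi)=\E_\pi\ip{X}{Y}$. This is a two-sided counterpart of Liang's model. It uses the sphere in place of the ball and squared distance in place of distance, and each person's target is his or her own type.
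\end{example}

\section{Main Results}\label{sec:main}

Section \ref{sec:results} states the results, Section \ref{sec:sketch} describes the proofs, and Section \ref{sec:disc} discusses their scope.

\subsection{The Square-Root Law}\label{sec:results}

The first result says that clones with information of order $\sqrt{k}$ can deliver the expected payoffs of any procedure with a fixed number of meetings.

\begin{theorem}\label{thm:exact}
There is an absolute constant $C$ with the following property. In every market with $k$ attributes and for every $m\ge2$, every $m$-meeting outcome is replicated by a pooling platform with information
\[
B=C\sqrt{km}\,\log m.
\]
\end{theorem}

No smaller order in $k$ will do, even for two meetings and even if only the average gain matters.

\begin{proposition}\label{prop:sphere}
In the spherical market, $1-e^{-2B/k}\le\GAI(B)\le 2B/k$. If $k\to\infty$ and $B=B_k$, then the following hold.
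\begin{enumerate}
\item[(a)] If $\limsup B/\sqrt{k}<1/\sqrt{8\pi}$, then $m^*(B)=2$ for all large $k$.
\item[(b)] If $B=O(\sqrt{k})$, then $\limsup m^*(B)<\infty$.
\item[(c)] If $B/\sqrt{k}\to\infty$ and $B/k\to0$, then $\log m^*(B)\sim 2B^2/k$.
\end{enumerate}
\end{proposition}

Together these results locate the threshold.

\begin{corollary}\label{cor:threshold}
There is an absolute constant $c>0$ such that, in every market with $k$ attributes,
\[
m^*(B)\ \ge\ c\,\frac{B^2/k}{\log^2(2+B^2/k)}.
\]
As $k\to\infty$, the infimum of $m^*(B_k)$ over all markets with $k$ attributes tends to infinity if and only if $B_k/\sqrt{k}\to\infty$.
\end{corollary}

In the spherical market, the number of meetings that a platform can replace is exponential in $B^2/k$. The second theorem shows that this is true in every market, up to a small share of the gain.

\begin{theorem}\label{thm:approx}
Consider any market with $k$ attributes, any $m$-meeting outcome $\pi$ with $m\ge2$, and any $\eps\in(0,1)$. Suppose that $B_1,B_2\ge\log m$ and
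\begin{equation}\label{eq:product}
(B_1-\log m)(B_2-\log m)\ \ge\ \frac{k}{2}\,\log m\,\log\frac1\eps.
\end{equation}
Then a pooling platform with information $(B_1,B_2)$ replicates $(1-\eps)\pi+\eps\,\mu\otimes\nu$. In particular, information
\[
B=\log m+\sqrt{\frac k2\,\log m\,\log\frac1\eps}
\]
suffices to give each type exactly $1-\eps$ times its gain under $\pi$.
\end{theorem}

The theorem holds more generally for every outcome $\pi$ under which $I(X;Y)\le\log m$. Its leading constant is the best possible.

\begin{proposition}\label{prop:sharp}
Fix an integer $t\ge1$ and a number $\eta>0$. Let $m$ be sufficiently large and let $\eps=m^{-1/t}$. There are markets with arbitrarily large $k$ in which every platform with information $(B_1,B_2)$ and average gain at least $(1-\eps)\GIP(m)$ satisfies
\[
\frac{B_1+B_2}{2}\ \ge\ (1-\eta)\sqrt{\frac k2\,\log m\,\log\frac1\eps}.
\]
\end{proposition}

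\subsection{Proof Sketch}\label{sec:sketch}

\subsubsection{Reduction to a single cost}
Replication imposes constraints for every type. If they cannot all be met, a separating hyperplane combines them into one cost function $s(x,y)$ on which in-person search outperforms every platform. Apart from terms that depend on one person only, $s$ has rank at most $r=2k$, however many types there are.

\subsubsection{Explaining dependence by a label}
For a joint distribution $p$, let $\Delta(p)$ be the increase in expected cost when its pairs are broken up and rematched at random. We want to label the pairs formed in person so that $\Delta$ is small given the label. The labels can then serve as pools.

In canonical coordinates, $\Delta$ is a sum of at most $r$ terms. Each is a correlation $\rho_i$ times a payoff weight $\lambda_i$, so some $i$ has $\rho_i\lambda_i\ge\Delta/r$. Consider revealing a faint signal about the sum of the partners' $i$th coordinates. Per unit of information revealed, their mutual information falls at a rate of about $\rho_i$, and $\log\Delta$ falls at a rate of about $\lambda_i/\Delta$. The product of the two rates is at least $1/r$. Mutual information starts at no more than $\log m$, and $\log\Delta$ needs to fall by $\log(1/\eps)$. The total information revealed is therefore about $\sqrt{r\log m\log(1/\eps)}$, which gives Theorem \ref{thm:approx}.

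\subsubsection{Removing the error}
For exact replication, the platform imitates search over $2m$ pairs and uses the extra $m$ to absorb its error. The difficulty is that $\Delta$ may be dominated by rare and very costly matches, next to which this margin is negligible. Such matches are removed in stages, from the most costly downward. Excluding an event of small probability creates little dependence, so the information used at the successive stages forms a geometric series.

\subsubsection{Intuition}
In the spherical market, the quality of a random match fluctuates by $1/\sqrt{k}$, so a few meetings yield a gain of that order. A clone with information $B$ moves the posterior mean of its owner by about $\sqrt{2B/k}$. In a large pool, the platform can pair people whose posterior means point in the same direction, and it gains $2B/k$. The two gains are comparable when $B$ is of order $\sqrt{k}$.

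\subsection{Discussion}\label{sec:disc}

\subsubsection{Gaussian clones}
In the spherical market, a clone $X+\sigma Z$ with $Z$ standard normal carries at most $\frac k2\log(1+\frac1{k\sigma^2})\le\frac1{2\sigma^2}$ nats. For fixed $\sigma$, Proposition \ref{prop:sphere}(a) therefore gives the two-sided counterpart of Liang's theorem. These clones also attain the lower bound in that proposition. As $k$ grows, they lose to two meetings if $\sigma k^{1/4}\to\infty$, and they beat any fixed number of meetings if $\sigma k^{1/4}\to0$.

\subsubsection{Unequal data}
Condition \eqref{eq:product} constrains a product. Better clones on a data-rich side of the market can thus make up for worse clones on a data-poor side, and the two sides still receive the same share of their in-person gains.

\subsubsection{Strategic clones}
Suppose that a person of type $x$ has a clone built from the data of type $x'$. On a platform that replicates $\pi$, this person receives $\alpha_0(x)+\ip{\alpha(x)}{\E_\pi[b(Y)\mid X=x']}$, which is the payoff from being treated as $x'$ under $\pi$. A misreport that is unprofitable under $\pi$ is therefore unprofitable on the platform.

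\subsubsection{The role of the assumptions}
The number $k$ counts features in which payoffs are linear. General quadratic payoffs in $d$ traits have $k$ of order $d^2$, and the proof of Proposition \ref{prop:sharp} shows that information of order $d$ can then be necessary. The theorems concern the best clones with a given average information, designed by a platform that knows the populations. They do not say that every such clone performs well, or that good clones are easy to compute.

\section{Finite Pools and Shortlists}\label{sec:ext}

This section considers two variations in the spherical market. In both, there are $n$ people on each side, and their types and clones are generated independently.

First, let $\GAI(B,n)$ be the highest average gain when these people are matched on the basis of clones with information $B$.

\begin{proposition}\label{prop:finite}
There are absolute constants $c>0$ and $n_0$ such that, if $n\ge n_0$ and $n_0\le B\le k$,
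\[
\frac ck\sqrt{B\min\{B,\log n\}}\ \le\ \GAI(B,n)\ \le\ \frac2k\sqrt{B\min\{B,\log n\}}.
\]
\end{proposition}

Matching the gain from a fixed number of meetings thus requires $B\min\{B,\log n\}$ to be of order $k$. Multiplying $\log n$ by a given factor divides the order of the required information by the same factor, until both reach $\sqrt{k}$. Beyond that point, scale no longer substitutes for information. In particular, clones at the threshold need very large pools.

Second, suppose that the platform uses clones only to form groups of $m$ people from each side. The members of each group then meet and are matched efficiently.

\begin{proposition}\label{prop:hybrid}
For $k\ge3$, the average gain from this procedure is at most
\[
\GIP(m)+\frac{2B+4\sqrt{B\log m}}{k-2}.
\]
If $m$ is fixed and $B=o(\sqrt{k})$, it is less than $\GIP(m+1)$ for all large $k$.
\end{proposition}

\citet{Liang} conjectures that, in high dimension, $m+1$ random meetings beat $m$ meetings arranged by a platform. Proposition \ref{prop:hybrid} proves the two-sided counterpart for every technology with $B=o(\sqrt{k})$. By Proposition \ref{prop:sphere}, the comparison reverses for suitable clones and large pools when $B/\sqrt{k}\to\infty$.

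\section{Conclusion}\label{sec:conc}

High dimension limits AI-mediated search only when clones know very little. With $k$ attributes, information of order $\sqrt{k}$ per person is enough to replace a fixed number of meetings in every market, and some markets require that much.

Two questions remain open. The first is whether the factor $\sqrt m\log m$ in Theorem \ref{thm:exact} can be replaced by a power of $\log m$. Proposition \ref{prop:sharp} shows that it cannot be smaller than order $\log m$. The second is whether the tradeoff between information and pool size in Proposition \ref{prop:finite} can be attained in every market.

\appendix

\section{Proofs of the Main Results}

For a joint distribution $p$, write $p_1$ and $p_2$ for its marginals and $I(p)=D(p\|p_1\otimes p_2)$ for its mutual information. Write $z_+$ and $z_-$ for the positive and negative parts of $z$.

\subsection{Supporting Results about In-Person Search}

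The two theorems use only the following properties of in-person search.

\begin{lemma}\label{lem:meet}
Let $\pi$ be an $m$-meeting outcome. Then $I(\pi)\le\log m$. Moreover, for every bounded measurable $s$,
\[
\E_\pi s\ \ge\ \E\min_{i\le m}s(X_i,Y_i),
\]
where the pairs $(X_i,Y_i)$ are independent draws from $\mu\otimes\nu$.
\end{lemma}

\begin{proof}
Condition on the schedule, and let $n$ be the number of people on each side. At most $nm$ pairs meet, and each has distribution $\mu\otimes\nu$. The expected number of matched pairs with types in a set $A$ is thus at most $nm\,(\mu\otimes\nu)(A)$. So $\pi\le m\,\mu\otimes\nu$, and $I(\pi)\le\log m$.

Each person on the first side is matched to one of at most $m$ independent draws from $\nu$, so $\E_\pi s\ge\E\min_{i\le m}s(X,Y_i)$. By Jensen's inequality, for independent $X$ and $Y$ and every $z$,
\[
P\Big(\min_{i\le m}s(X,Y_i)>z\Big)=\E\big[P(s(X,Y)>z\mid X)^m\big]\ge P(s(X,Y)>z)^m.
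\]
This gives the second claim.
\end{proof}

The next two lemmas are used for the propositions.

\begin{lemma}\label{lem:assign}
Let $(U_i)$ and $(V_j)$ be independent i.i.d.\ sequences. Let $w$ be a bounded function such that $w(u,V_1)$ and $w(U_1,v)$ have one common distribution for all $u$ and $v$. Suppose that $\E e^{\lambda w(U_1,V_1)}\le e^{\lambda^2\varsigma^2/2}$ for all $\lambda$. Let $A_n$ be the expected maximum of $\frac1n\sum_i w(U_i,V_{j(i)})$ over permutations $j(\cdot)$ of $\{1,\dots,n\}$. Then $A_n$ is nondecreasing and $A_n\le\varsigma\sqrt{2\log n}$. If $n\ge2$, $\tau\ge0$, $p=P(w(U_1,V_1)\ge\tau)$ and $np\ge1$, then
\[
A_n\ \ge\ \tau-C'(np)^{-1/4}\big(\tau+\varsigma\sqrt{\log n}\big)
\]
for an absolute constant $C'$.
\end{lemma}

\begin{proof}
By Birkhoff's theorem, the maximum can be taken over doubly stochastic matrices. In an array of size $n+1$, delete one row and one column and match the rest optimally. Average these matchings over all deletions and multiply by $(n+1)/n$. The result is a doubly stochastic matrix with expected value $A_n$ per row, so $A_{n+1}\ge A_n$. The upper bound follows from $A_n\le\E\max_{j\le n}w(U_1,V_j)$ and the sub-Gaussian maximal inequality.

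For the lower bound, write $w_{ij}=w(U_i,V_j)$ and $e_{ij}=\mathbf 1\{w_{ij}\ge\tau\}/(np)$. The row sums $R_i$ and column sums $R'_j$ of $e$ have mean $1$ and variance at most $1/(np)$. The matrix with entries $e_{ij}/(\max\{1,R_i\}\max\{1,R'_j\})$ is doubly substochastic, and its total mass is at least
\[
\sum_iR_i-\sum_i(R_i-1)_+-\sum_j(R'_j-1)_+.
\]
Write this total mass as $n(1-\delta)$. Then $0\le\delta\le1$ and $\E\delta\le(np)^{-1/2}$. Completing the matrix to a doubly stochastic one gives
\[
A_n\ge\tau(1-\E\delta)-\E\big[\delta\max_{i,j}|w_{ij}|\big].
\]
Now apply Cauchy--Schwarz, using $\E\delta^2\le\E\delta$ and $\E\max_{i,j} w_{ij}^2=O(\varsigma^2\log n)$.
\end{proof}

If $X$ is uniform on the unit sphere in $\R^k$, the even moments of a coordinate are at most those of $\mathcal N(0,1/k)$. Hence
\begin{equation}\label{eq:subg}
\E e^{\ip{\vartheta}{X}}\le e^{\|\vartheta\|^2/(2k)}\qquad\text{for all }\vartheta\in\R^k.
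\end{equation}

\begin{lemma}\label{lem:sphereIP}
In the spherical market:
\begin{enumerate}
\item[(a)] For fixed $m$, $\sqrt{k}\,\GIP(m)\to g_m$ as $k\to\infty$. The sequence $g_m$ is strictly increasing and unbounded, and $g_2=1/\sqrt{2\pi}$.
\item[(b)] $\GIP(m)\le\sqrt{2\log m/k}$. The ratio of the two sides tends to $1$ if $m\to\infty$ and $\log m=o(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Represent types as normalized Gaussian vectors. By the multivariate central limit theorem, the $m^2$ variables $\sqrt k\ip{X_i}{Y_j}$ converge jointly to independent standard normals. Their fourth moments are at most $3$. So the limit $g_m$ exists and is the expected optimal value per row in a Gaussian array. For $m=2$, it is half the expected maximum of two independent $\mathcal N(0,2)$ variables, which is $1/\sqrt{2\pi}$. Letting the rows choose in turn shows that $g_m$ is at least the average, over $j\le m$, of the expected maximum of $j$ standard normals. Thus $g_m\to\infty$.

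The averaging argument in Lemma \ref{lem:assign} gives $g_{m+1}\ge g_m$. In a Gaussian array, the optimal doubly stochastic matrix is almost surely a unique permutation. Deleting a row and a column that it does not match to each other forces the use of an entry outside that permutation. The averaged matrix is therefore strictly suboptimal, and $g_{m+1}>g_m$.

(b) By \eqref{eq:subg}, Lemma \ref{lem:assign} applies with $\varsigma^2=1/k$. This gives the upper bound. For the lower bound, fix $\eta\in(0,1)$ and let $\tau=\sqrt{2(1-\eta)\log m/k}$. The density of $\ip XY$ is of order $\sqrt k(1-z^2)^{(k-3)/2}$. Integrating it over $[\tau,\tau+k^{-1/2}]$ gives $p\ge m^{-1+\eta-o(1)}$. Hence $mp\to\infty$ and $\GIP(m)\ge(1-o(1))\tau$.
\end{proof}

\subsection{Supporting Results about AI-Mediated Search}

In this subsection the type spaces are finite, and $\mu$ and $\nu$ have full support. Given a cost matrix $s(x,y)$, define
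\[
\Delta(p)=\E_{p_1\otimes p_2}s-\E_ps.
\]
Lemma \ref{lem:decomp} is the basic decomposition. Lemma \ref{lem:min} applies it in stages, and Lemma \ref{lem:sep} reduces replication to a statement about one cost matrix.

\begin{lemma}\label{lem:decomp}
Let $s$ have rank at most $r\ge1$. Fix $c_1,c_2,\gamma,\theta>0$, and set
\[
\kappa=\frac{rc_1c_2}{4\gamma},\qquad
\Psi(p)=c_1D(p_1\|\mu)+c_2D(p_2\|\nu)+(c_1+c_2+\gamma)I(p).
\]
Every joint distribution $p^\circ$ is a finite mixture $\sum_wt_wp^w$ such that $\Delta(p^w)\le\theta$ for all $w$ and
\[
\sum_wt_w\Psi(p^w)\le\Psi(p^\circ)+\kappa\log\max\{1,\Delta(p^\circ)/\theta\}.
\]
\end{lemma}

\begin{proof}
The function $J(p)=\Psi(p)+\kappa\log\max\{1,\Delta(p)/\theta\}$ is continuous on the simplex, so the convex hull of its graph is compact. Thus some finite mixture with average $p^\circ$ and positive weights minimizes $\sum_wt_wJ(p^w)$. Comparison with the trivial mixture gives the displayed inequality. Suppose that a component $p$ has $\Delta=\Delta(p)>\theta$. I show that splitting $p$ lowers the objective, which is a contradiction.

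Write $-s(x,y)=\ip{\varphi(x)}{\psi(y)}$ with $\varphi,\psi$ taking values in $\R^r$. Expectations below are under $p$. Consider the two subspaces of $L^2(p)$ spanned by the centered coordinates of $\varphi(X)$ and of $\psi(Y)$. By the singular value decomposition, they have orthonormal bases $(f_i)$ and $(g_j)$ with $\E f_ig_j=\rho_i\mathbf 1\{i=j\}$ and $0\le\rho_i\le1$. Expand
\[
\varphi-\E\varphi=\sum_if_i\,\varphi_i,\qquad\psi-\E\psi=\sum_jg_j\,\psi_j,
\]
where $\varphi_i,\psi_j\in\R^r$ are constant vectors. Then $\Delta=\sum_i\rho_i\ip{\varphi_i}{\psi_i}$, a sum of at most $r$ terms. Choose $i$ whose term is at least $\Delta/r$. Put $\rho=\rho_i$ and $\lambda=\kappa\ip{\varphi_i}{\psi_i}/\Delta$. Both are positive, and
\begin{equation}\label{eq:amgm}
\gamma\rho+\lambda\ \ge\ 2\sqrt{\gamma\rho\lambda}\ \ge\ 2\sqrt{\gamma\kappa/r}=\sqrt{c_1c_2}.
\end{equation}

Let $\xi=\sqrt{c_2}$, $\zeta=\sqrt{c_1}$ and $h=\xi f_i(X)+\zeta g_i(Y)$. For small $|\tau|$, $(1+\tau h)p$ is a distribution with the same support as $p$. Its marginals are $(1+\tau h_1)p_1$ and $(1+\tau h_2)p_2$, where $h_1=\E[h\mid X]$ and $h_2=\E[h\mid Y]$. Primes denote derivatives along this line at $\tau=0$. Differentiating the entropies gives
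\[
\Psi''=c_1\E h_1^2+c_2\E h_2^2+(c_1+c_2+\gamma)\big(\E h^2-\E h_1^2-\E h_2^2\big).
\]
Put $e_1=\E hf_i=\xi+\rho\zeta$ and $e_2=\E hg_i=\zeta+\rho\xi$. By Cauchy--Schwarz, $\E h_1^2\ge e_1^2$ and $\E h_2^2\ge e_2^2$. Both $\E h_1^2$ and $\E h_2^2$ have negative total coefficients in $\Psi''$. Also
\[
N:=e_1^2+e_2^2-\E h^2=2\rho\xi\zeta+\rho^2(\xi^2+\zeta^2).
\]
Therefore
\[
\Psi''\le\zeta^2e_1^2+\xi^2e_2^2-(\xi^2+\zeta^2)N-\gamma N
=2\xi^2\zeta^2(1-\rho^2)-\gamma N
<2\xi\zeta(\xi\zeta-\gamma\rho).
\]
Since $h$ is orthogonal to $f_j$ and $g_j$ for $j\ne i$, we have $\E[h\varphi]=e_1\varphi_i$ and $\E[h\psi]=e_2\psi_i$. Hence $\Delta''=-2e_1e_2\ip{\varphi_i}{\psi_i}$, and
\[
\kappa(\log\Delta)''\le\kappa\Delta''/\Delta=-2\lambda e_1e_2\le-2\lambda\xi\zeta.
\]
By \eqref{eq:amgm}, $J''<2\xi\zeta(\xi\zeta-\gamma\rho-\lambda)\le0$. For small $\tau>0$, replacing $p$ by the equal mixture of $(1+\tau h)p$ and $(1-\tau h)p$ thus strictly lowers the objective.
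\end{proof}

\begin{lemma}\label{lem:min}
There is an absolute constant $C_0$ with the following property. Let $s$ have rank at most $r\ge1$, and suppose that for all distributions $\mu'$ and $\nu'$,
\begin{equation}\label{eq:Phi}
\Phi(\mu',\nu'):=\E_{\mu'\otimes\nu'}s+D(\mu'\|\mu)+D(\nu'\|\nu)\ \ge\ 0.
\end{equation}
Let $Z_n$ be the minimum of $s$ over $n$ independent draws from $Q=\mu\otimes\nu$. Then $\E Z_m\ge-C_0\sqrt{rm}\log m$ for all $m\ge2$.
\end{lemma}

\begin{proof}
Let $A=C_0\sqrt{rm}\log m$ and $M=2m$, where $C_0\ge3$ is chosen below. Suppose that $\E Z_m<-A$. Multiplying $s$ by a number in $(0,1)$ preserves \eqref{eq:Phi}, so we may assume instead that
\[
\E(Z_m)_-=A,\qquad A':=\E(Z_m)_+\le A.
\]

\emph{Step 1: The distribution of $s$.} Since $zQ(s>z)^m=zP(Z_m>z)\le A'$ for $z>0$, we have
\begin{equation}\label{eq:tails}
Q(s>z)\le(A/z)^{1/m},\qquad\E_Qs_-\le A.
\end{equation}
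Let $F(z)=P(Z_m>z)$, so that $\E Z_m-\E Z_M=\int_\R F(1-F)\,dz$. If $F(0)\ge\frac12$, the integral over $z<0$ is at least $A/2$. Otherwise, the integral over $z>0$ is at least $A'/2$. In both cases $\E Z_M\le A'-A-A'/2\le-A/2$.

Define levels $z_0=A/4$ and $z_j=AM^{4mj}$ for $j\ge1$. For $j\ge1$, let $\omega_j=\mathbf 1\{s\le z_j\}$. Let $\omega_0(x,y)$ be $\omega_1(x,y)$ times the probability that $(x,y)$ has the lowest cost when compared with $M-1$ independent draws from $Q$, with ties broken uniformly. Then $\omega_j\omega_{j+1}=\omega_j$ for all $j\ge0$. Put $q_j=\E_Q\omega_j$. By \eqref{eq:tails}, $1-q_j\le M^{-4j}$ for $j\ge1$. By symmetry among $M$ draws,
\begin{equation}\label{eq:bottom}
q_0=\frac{P(Z_M\le z_1)}{M}\in\Big[\frac1{2M},\frac1M\Big],\qquad
\E_Q[\omega_0s]=\frac{\E[Z_M\mathbf 1\{Z_M\le z_1\}]}{M}\le-\frac A{2M}.
\end{equation}

\emph{Step 2: An information budget.} Let $H$ be the binary entropy function and write $D(p)=D(p_1\|\mu)+D(p_2\|\nu)$. Set
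\begin{gather*}
\gamma_j=\sqrt{rm}\,M^j,\qquad\kappa_j=\frac r{4\gamma_j},\qquad\Psi_j(p)=D(p)+(2+\gamma_j)I(p),\\
L=2\log(40M^{4m+1}),\qquad e_j=5\gamma_jH(q_j)+\kappa_jq_jL.
\end{gather*}
We have $H(q_j)\le2\sqrt{1-q_j}\le2M^{-2j}$ for $j\ge1$, $H(q_0)\le(1+\log M)/M$, and $L=O(m\log m)$. Hence $\sum_{j\ge0}e_j\le C_1\sqrt{rm}\,(\log m)/M$, where $C_1$ is absolute and does not depend on $C_0$. Choose $C_0>4C_1$, so that
\begin{equation}\label{eq:budget}
\sum_{j\ge0}e_j<\frac A{4M}.
\end{equation}
I claim that for each $j\ge0$ there are finitely many weights $t_w>0$ and distributions $p^w$ with
\begin{equation}\label{eq:claim}
\omega_jQ=\sum_wt_wp^w,\qquad\Delta(p^w)\le z_j\ \text{ for all }w,\qquad\sum_wt_w\Psi_j(p^w)\le\sum_{i\ge j}e_i.
\end{equation}

\emph{Step 3: Downward induction.} For large $j$ we have $\omega_j\equiv1$, and the single component $Q$ satisfies \eqref{eq:claim}. Now take a representation for $j+1$. For a component $p$, let $\tau=\E_p\omega_j$. Discard the component if $\tau=0$, and otherwise let $\hat p=\omega_jp/\tau$. Then
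\[
\omega_jQ=\sum_wt_w\tau_w\hat p^w,\qquad\sum_wt_w\tau_w=q_j,\qquad\sum_wt_w\le1.
\]
Write $p=\tau\hat p+(1-\tau)\check p$ for a distribution $\check p$. A binary label with probabilities $\tau$ and $1-\tau$ carries at most $H(\tau)$ nats, so for every reference distribution $R$,
\begin{equation}\label{eq:split}
\tau D(\hat p\|R)+(1-\tau)D(\check p\|R)\le D(p\|R)+H(\tau).
\end{equation}
The same inequality holds for the marginals. Apply it to both marginals, and to $p$ with $R=p_1\otimes p_2$. Since $I(\hat p)\le D(\hat p\|p_1\otimes p_2)$ and $1\le\gamma_j\le\gamma_{j+1}$, we obtain $\tau\Psi_j(\hat p)\le\Psi_{j+1}(p)+5\gamma_jH(\tau)$. As $H$ is concave and $H(0)=0$,
\begin{equation}\label{eq:cost1}
\sum_wt_w\tau_w\Psi_j(\hat p^w)\le\sum_{i\ge j+1}e_i+5\gamma_jH(q_j).
\end{equation}

Next we bound $\Delta(\hat p)$. Average $\Phi$ over the four pairs in $\{\hat p_1,\check p_1\}\times\{\hat p_2,\check p_2\}$, with product weights formed from $(\tau,1-\tau)$. By \eqref{eq:split}, the average is at most $\Phi(p_1,p_2)+2H(\tau)$. All four terms are nonnegative by \eqref{eq:Phi}, so
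\[
\tau^2\Phi(\hat p_1,\hat p_2)\le\Phi(p_1,p_2)+2=\E_ps+\Delta(p)+D(p)+2\le2z_{j+1}+D(p)+2.
\]
The last step uses that $p$ is supported on $\{s\le z_{j+1}\}$. It follows that
\[
\Delta(\hat p)\le\Phi(\hat p_1,\hat p_2)+\E_{\hat p}s_-\le\frac{z_jN}{\tau^2},
\quad\text{where}\quad
N=\frac{2z_{j+1}+D(p)+2+\E_ps_-}{z_j}\ge1.
\]
By \eqref{eq:tails}, \eqref{eq:budget} and the induction hypothesis, $\sum_wt_wN_w\le5z_{j+1}/z_j\le20M^{4m}$. Jensen's inequality and $q_j\ge1/(2M)$ now give
\begin{align}
\sum_wt_w\tau_w\log\max\Big\{1,\frac{\Delta(\hat p^w)}{z_j}\Big\}
&\le2\sum_wt_w\tau_w\log\frac{N_w}{\tau_w}\notag\\
&\le2q_j\log\frac{\sum_wt_wN_w}{q_j}\le q_jL.\label{eq:cost2}
\end{align}
Apply Lemma \ref{lem:decomp} to each $\hat p^w$, with $c_1=c_2=1$, $\gamma=\gamma_j$ and $\theta=z_j$. By \eqref{eq:cost1} and \eqref{eq:cost2}, the resulting components satisfy \eqref{eq:claim} for $j$.

\emph{Step 4: Conclusion.} Take the representation for $j=0$. Its weights sum to $q_0$. By \eqref{eq:Phi}, \eqref{eq:bottom} and \eqref{eq:budget},
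\[
0\le\sum_wt_w\big(\E_{p^w}s+\Delta(p^w)+D(p^w)\big)<-\frac A{2M}+\frac A{4M}+\frac A{4M}=0,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:sep}
Suppose that no pooling platform with information $(B_1,B_2)$ replicates the outcome $\pi^*$. Then there are $c_1,c_2>0$ and a matrix $s(x,y)=f(x)+g(y)+s_0(x,y)$, with $s_0$ of rank at most $2k$, such that for all distributions $\mu'$ and $\nu'$,
\begin{equation}\label{eq:sep}
\E_{\mu'\otimes\nu'}s+c_1D(\mu'\|\mu)+c_2D(\nu'\|\nu)\ \ge\ 0\ >\ \E_{\pi^*}s+c_1B_1+c_2B_2.
\end{equation}
\end{lemma}

\begin{proof}
For a joint distribution $p$, let $v(p)$ list its two marginals, the vectors $\sum_yp(x,y)b(y)$ for all $x$, and the vectors $\sum_xp(x,y)a(x)$ for all $y$. Let $\mathcal K$ be the convex hull of the points
\[
\big(v(\mu'\otimes\nu'),d_1,d_2\big)\quad\text{with}\quad d_1\ge D(\mu'\|\mu),\quad d_2\ge D(\nu'\|\nu).
\]
This set is the sum of a compact set and a closed quadrant, so it is closed.

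If $(v(\pi^*),B_1,B_2)\in\mathcal K$, there is a finite mixture $\sum_wt_w\,\mu^w\otimes\nu^w$ with the same value of $v$ as $\pi^*$ and with average relative entropies at most $B_1$ and $B_2$. Send type $x$ to pool $w$ with probability $t_w\mu^w(x)/\mu(x)$, and treat the other side likewise. This pooling platform has information $(B_1,B_2)$ and replicates $\pi^*$.

So the point lies outside $\mathcal K$, and some linear functional is smaller there than its infimum on $\mathcal K$. Its coefficients $c_1,c_2$ on the last two coordinates are nonnegative. They can be made positive by a small increase, because $d_1,d_2\ge0$ on $\mathcal K$. Every linear functional of $v(p)$ has the form $\E_ps$ with
\[
s(x,y)=f(x)+g(y)+\ip{\tilde\alpha(x)}{b(y)}+\ip{a(x)}{\tilde\beta(y)}.
\]
Adding a constant to $f$ gives \eqref{eq:sep}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:exact} and \ref{thm:approx}}

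First suppose that the type spaces are finite, and discard types of probability zero.

\emph{Theorem \ref{thm:exact}.} Let $B=C_0\sqrt{(2k+2)m}\log m$, which is at most $2C_0\sqrt{km}\log m$. Suppose that no pooling platform with information $B$ replicates the $m$-meeting outcome $\pi$. Take $s,c_1,c_2$ from Lemma \ref{lem:sep}, scaled so that $\max\{c_1,c_2\}=1$. Then $s$ has rank at most $2k+2$, condition \eqref{eq:Phi} holds, and $\E_\pi s<-B$. But Lemmas \ref{lem:meet} and \ref{lem:min} give $\E_\pi s\ge\E Z_m\ge-B$, a contradiction.

\emph{Theorem \ref{thm:approx}.} Let $R=\log m$, $L=\log(1/\eps)$ and $\pi^*=(1-\eps)\pi+\eps\,\mu\otimes\nu$. Suppose that $\pi^*$ cannot be replicated, and take $s,c_1,c_2$ from Lemma \ref{lem:sep}. The right inequality in \eqref{eq:sep} reads
\begin{equation}\label{eq:contra}
\E_\pi s+\eps\Delta(\pi)+c_1B_1+c_2B_2<0.
\end{equation}
The left inequality at $(\mu,\nu)$ gives $\E_\pi s+\Delta(\pi)\ge0$, so $\Delta(\pi)>0$. The terms $f$ and $g$ do not affect $\Delta$. We may therefore apply Lemma \ref{lem:decomp} to $\pi$ with $r=2k$, $\theta=\eps\Delta(\pi)$ and $\gamma=\frac12\sqrt{c_1c_2rL/R}$. Since $I(\pi)\le R$, the resulting mixture satisfies
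\begin{align*}
\sum_wt_w\big(c_1D(p^w_1\|\mu)+c_2D(p^w_2\|\nu)\big)&\le(c_1+c_2+\gamma)R+\kappa L\\
&=(c_1+c_2)R+\sqrt{2kc_1c_2RL}\\
&\le c_1B_1+c_2B_2.
\end{align*}
The last step uses \eqref{eq:product} and the inequality of arithmetic and geometric means. Also $\sum_wt_w\E_{p^w_1\otimes p^w_2}s\le\E_\pi s+\eps\Delta(\pi)$. Averaging the left inequality in \eqref{eq:sep} over the pairs $(p_1^w,p_2^w)$ now contradicts \eqref{eq:contra}.

\emph{General type spaces.} Let $\pi^*$ be the outcome to be replicated in either theorem. Partition each type space into finitely many Borel cells of diameter at most $1/j$, and give each cell the attributes of one of its points. An $m$-meeting outcome induces an $m$-meeting outcome of this finite market, because positions within cells can be treated as randomness in the matching rule. Passing to cells also cannot increase mutual information. The finite case gives a pooling platform for the cells. Regard it as a platform in the original market, with the same information.

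Let $P_j$ be the distribution of its pair of posteriors. It is a probability measure on the space of pairs $(\mu',\nu')$, which is compact and metrizable in the weak topology. Pass to a subsequence converging weakly to some $P$. The mean of $P$ is $(\mu,\nu)$, so $P$ defines a pooling platform whose labels are the pairs $(\mu',\nu')$. Relative entropy is lower semicontinuous, so the information bounds hold for $P$.

Let $\pi_j$ and $\pi'$ be the outcomes of $P_j$ and $P$, and let $f$ be continuous. The map $(\mu',\nu')\mapsto\E_{\mu'}f\cdot\E_{\nu'}b$ is continuous, so $\E_{\pi_j}[f(X)b(Y)]\to\E_{\pi'}[f(X)b(Y)]$. Replication in the finite markets and uniform continuity of $f$ and $b$ show that the same sequence converges to $\E_{\pi^*}[f(X)b(Y)]$. Hence $\E_{\pi'}[b(Y)\mid X]=\E_{\pi^*}[b(Y)\mid X]$ almost surely. The other side is symmetric. \qed

\subsection{Proofs of Proposition \ref{prop:sphere} and Corollary \ref{cor:threshold}}

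If a distribution $\mu'$ on the sphere has mean $\bar x$, then \eqref{eq:subg} and the variational formula for relative entropy give
\[
D(\mu'\|\mu)\ge\sup_\vartheta\Big\{\ip{\vartheta}{\bar x}-\frac{\|\vartheta\|^2}{2k}\Big\}=\frac k2\|\bar x\|^2.
\]
On a platform with information $B$, the posterior means $\bar X=\E[X\mid S]$ and $\bar Y=\E[Y\mid T]$ thus satisfy
\begin{equation}\label{eq:means}
\E\|\bar X\|^2\le2B/k,\qquad\E\|\bar Y\|^2\le2B/k.
\end{equation}
The average gain is $\E\ip{\bar X}{\bar Y}$, which is at most $2B/k$.

For the lower bound, give both sides Gaussian clones with $\frac k2\log(1+\frac1{k\sigma^2})=B$, and match equal clones. The capacity bound for the Gaussian channel shows that this platform has information $B$. Its gain is $\E\|\bar X\|^2$. This is at least the variance explained by the best linear predictor, which is $1/(1+k\sigma^2)=1-e^{-2B/k}$.

Parts (a) and (b) follow by comparing $\sqrt k\,\GAI(B)\le2B/\sqrt k$ with the limits $g_m$ in Lemma \ref{lem:sphereIP}(a). In part (c) we have $\GAI(B)\sim2B/k$. Fix $\eta\in(0,1)$. By Lemma \ref{lem:sphereIP}(b), for large $k$ every $m\le\exp((1-\eta)2B^2/k)$ has $\GIP(m)<\GAI(B)$, while $m=\lceil\exp((1+\eta)2B^2/k)\rceil$ has $\GIP(m)>\GAI(B)$. This proves the proposition.

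By Theorem \ref{thm:exact}, $m^*(B)>m$ whenever $m\ge2$ and $C^2m\log^2m\le B^2/k$. Together with $m^*(B)\ge2$, this gives the inequality in the corollary and its ``if'' part. The ``only if'' part follows from Proposition \ref{prop:sphere}(b), applied along a subsequence on which $B_k/\sqrt k$ is bounded. \qed

\subsection{Proof of Proposition \ref{prop:sharp}}

Let a type on either side consist of $2t$ independent uniform unit vectors in $\R^d$, and let
\[
u_1(x,y)=-d\sum_{l\le t}\ip{x_l}{y_l}^2,\qquad u_2(x,y)=-d\sum_{l>t}\ip{x_l}{y_l}^2.
\]
These payoffs are linear in the symmetric matrices $(y_ly_l^\top)_{l\le t}$ and $(x_lx_l^\top)_{l>t}$, so the market has $k=td(d+1)/2$ attributes. The average gain of an outcome is $t(1-\ell)$, where
\[
\ell=\frac d{2t}\sum_{l=1}^{2t}\E\ip{X_l}{Y_l}^2
\]
is its \emph{loss}.

\emph{The loss of a platform.} Let $\mu'$ be a distribution on the unit sphere in $\R^d$ with finite relative entropy $D$ from the uniform distribution. The matrix $\Sigma=d\,\E_{\mu'}[xx^\top]$ is positive definite. The direction of a $\mathcal N(0,\Sigma)$ vector has density $(\det\Sigma)^{-1/2}(x^\top\Sigma^{-1}x)^{-d/2}$ with respect to the uniform distribution. The relative entropy of $\mu'$ from this law is nonnegative, so
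\[
D\ge-\tfrac12\log\det\Sigma-\tfrac d2\E_{\mu'}\log(x^\top\Sigma^{-1}x)\ge-\tfrac12\log\det\Sigma.
\]
The second step uses Jensen's inequality and $\E_{\mu'}[x^\top\Sigma^{-1}x]=1$.

Apply this to the posteriors of $X_l$ given $S$ and of $Y_l$ given $T$. Call their matrices $\Sigma,\Sigma'$ and their relative entropies $D,D'$. By conditional independence and the inequality of arithmetic and geometric means,
\[
d\,\E[\ip{X_l}{Y_l}^2\mid S,T]=\frac{\operatorname{tr}(\Sigma\Sigma')}d\ge(\det\Sigma\det\Sigma')^{1/d}\ge e^{-2(D+D')/d}.
\]
The vectors $X_l$ are independent, so $\sum_lI(X_l;S)\le I(X;S)\le B_1$, and likewise on the other side. Averaging over $(S,T)$ and $l$ and using Jensen's inequality gives
\begin{equation}\label{eq:loss}
\ell\ge\exp\Big(-\frac{B_1+B_2}{td}\Big).
\end{equation}

\emph{The loss in person.} Fix $m$ and let $d\to\infty$. As in Lemma \ref{lem:sphereIP}(a), the losses of the $m^2$ pairs in a group converge jointly to independent copies of $W=\chi^2_{2t}/(2t)$, with bounded second moments. The variable $W$ has finite mean, and $P(W\le z)$ is of order $z^t$ on $[0,1]$. The expected minimum of $j$ copies is therefore at most $K_tj^{-1/t}$, where $K_t$ depends only on $t$. Letting the people on one side choose in turn shows that the loss $\ell^{\mathrm{IP}}$ of the efficient matching satisfies
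\[
\lim_{d\to\infty}\ell^{\mathrm{IP}}\le\frac{K_t}m\sum_{j=1}^mj^{-1/t}\le K_tm^{-1/t}(1+\log m).
\]

\emph{Comparison.} A platform with gain at least $(1-\eps)\GIP(m)$ has $\ell\le\eps+\ell^{\mathrm{IP}}$. For $\eps=m^{-1/t}$ and all large $d$, inequality \eqref{eq:loss} yields
\[
\frac{B_1+B_2}2\ge\frac d2\Big(\log m-t\log\big(2+K_t(1+\log m)\big)\Big).
\]
On the other hand, $\sqrt{(k/2)\log m\log(1/\eps)}=\frac12\sqrt{d(d+1)}\log m$. The ratio of these two expressions exceeds $1-\eta$ when first $m$ and then $d$ is taken large. \qed

\section{Proofs of Results in Section \ref{sec:ext}}

\subsection{Proof of Proposition \ref{prop:finite}}

The matching $j(\cdot)$ depends only on the clones, so the average gain is $\frac1n\sum_i\E\ip{\bar X_i}{\bar Y_{j(i)}}$. By \eqref{eq:means} and Cauchy--Schwarz, it is at most $2B/k$. By Jensen's inequality, $\bar Y_j$ inherits the bound \eqref{eq:subg}. Conditioning on $\bar X_1$ shows that the gain is also at most
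\[
\E\max_{j\le n}\ip{\bar X_1}{\bar Y_j}\le\E\|\bar X_1\|\sqrt{\frac{2\log n}k}\le\frac2k\sqrt{B\log n}.
\]

For the lower bound, let each clone record the signs of the first $d=\lfloor B\rfloor$ coordinates. It carries $d\log2\le B$ nats. The posterior mean is the sign vector, padded with zeros, times the mean absolute value $\bar c$ of a coordinate. A coordinate has second moment $1/k$ and fourth moment at most $3/k^2$, so H\"older's inequality gives $\bar c^{\,2}\ge1/(3k)$. The best matching has gain $\bar c^{\,2}A_n$, where $A_n$ is defined as in Lemma \ref{lem:assign} for the inner product of two sign vectors, with $\varsigma^2=d$.

Let $n'=\min\{n,2^d\}$ and $\tau=c_0\sqrt{d\log n'}$. By Stirling's formula, for $0\le\tau\le d/2$, a sum of $d$ independent signs is at least $\tau$ with probability $p\ge c'e^{-C''\tau^2/d}$, where $c'$ and $C''$ are absolute. For a small absolute $c_0$, this gives $n'p\ge c'\sqrt{n'}$. If $n_0$ is large enough, Lemma \ref{lem:assign} then gives $A_n\ge A_{n'}\ge\tau/2$. \qed

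\subsection{Proof of Proposition \ref{prop:hybrid}}

The unit sphere in $\R^k$ has Ricci curvature $k-2$. By the transportation inequality of \citet{OV}, any distribution $\mu'$ on it can be coupled with the uniform distribution $\mu$ at expected squared distance at most $2D(\mu'\|\mu)/(k-2)$.

Condition on all clones, and apply this coupling independently to each person's posterior. We obtain $X_i=\tilde X_i+\delta_i$ and $Y_j=\tilde Y_j+\delta'_j$. Given the clones, the vectors $\tilde X_i$ and $\tilde Y_j$ are independent and uniform, and the two sides are independent. Unconditionally, $\E\|\delta_i\|^2$ and $\E\|\delta'_j\|^2$ are at most $2B/(k-2)$. Expand
\[
\ip{X_i}{Y_j}=\ip{\tilde X_i}{\tilde Y_j}+\ip{\delta_i}{\tilde Y_j}+\ip{\tilde X_i}{\delta'_j}+\ip{\delta_i}{\delta'_j},
\]
and average over matched pairs. The groups depend only on the clones, so the first term contributes at most $\GIP(m)$. Bound the second by its maximum over the $m$ possible partners of $i$. By \eqref{eq:subg}, it contributes at most
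\[
\sqrt{\frac{2B}{k-2}}\sqrt{\frac{2\log m}k}\le\frac{2\sqrt{B\log m}}{k-2}.
\]
The third term is symmetric. The fourth contributes at most $2B/(k-2)$ by Cauchy--Schwarz. This proves the bound.

If $m$ is fixed and $B=o(\sqrt k)$, the bound is $\GIP(m)+o(k^{-1/2})$. By Lemma \ref{lem:sphereIP}(a), $\sqrt k\,(\GIP(m+1)-\GIP(m))$ has a positive limit, which gives the last claim. \qed

\begin{thebibliography}{99}

\bibitem[Ashlagi et~al.(2020)]{ABKS}
Ashlagi, I., M.~Braverman, Y.~Kanoria, and P.~Shi (2020). Clearing matching markets efficiently: Informative signals and match recommendations. \emph{Management Science} 66(5), 2163--2193.

\bibitem[Barak et~al.(2017)]{BKS}
Barak, B., P.~Kothari, and D.~Steurer (2017). Quantum entanglement, sum of squares, and the log rank conjecture. arXiv:1701.06321.

\bibitem[Dong, Jhunjhunwala, and Kanoria(2026)]{DongJK}
Dong, J., P.~R. Jhunjhunwala, and Y.~Kanoria (2026). Right-sizing communication and recommendation set size in AI-assisted search. arXiv:2605.23944.

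\bibitem[Dong, Luo, and Xu(2026)]{DongLuoXu}
Dong, L., K.~Luo, and F.~Xu (2026). From product search to preference articulation: The economics of agentic commerce. arXiv:2608.08395.

\bibitem[Eldan(2018)]{Eldan}
Eldan, R. (2018). Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation. arXiv:1811.11530.

\bibitem[Gastpar and Sula(2020)]{GastparSula}
Gastpar, M. and E.~Sula (2020). Common information components analysis. arXiv:2002.00779.

\bibitem[Hunter et~al.(2024)]{HMST}
Hunter, Z., A.~Milojevi\'c, B.~Sudakov, and I.~Tomon (2024). Disjoint pairs in set systems and combinatorics of low rank matrices. arXiv:2411.13510.

\bibitem[Kamenica and Gentzkow(2011)]{KG}
Kamenica, E. and M.~Gentzkow (2011). Bayesian persuasion. \emph{American Economic Review} 101(6), 2590--2615.

\bibitem[Li and El~Gamal(2018)]{LiElGamal}
Li, C.~T. and A.~El~Gamal (2018). Strong functional representation lemma and applications to coding theorems. \emph{IEEE Transactions on Information Theory} 64(11), 6967--6978.

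\bibitem[Liang(2025)]{Liang}
Liang, A. (2025). Artificial intelligence clones. arXiv:2501.16996.

\bibitem[Lovett(2016)]{Lovett}
Lovett, S. (2016). Communication is bounded by root of rank. \emph{Journal of the ACM} 63(1), Article 1.

\bibitem[McAfee(2002)]{McAfee}
McAfee, R.~P. (2002). Coarse matching. \emph{Econometrica} 70(5), 2025--2034.

\bibitem[Otto and Villani(2000)]{OV}
Otto, F. and C.~Villani (2000). Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. \emph{Journal of Functional Analysis} 173(2), 361--400.

\bibitem[Park et~al.(2024)]{Park}
Park, J.~S., et al. (2024). Generative agent simulations of 1,000 people. arXiv:2411.10109.

\bibitem[Peng and Garg(2024)]{PengGarg}
Peng, K. and N.~Garg (2024). Wisdom and foolishness of noisy matching markets. arXiv:2402.16771.

\bibitem[Rothvoss(2014)]{Rothvoss}
Rothvoss, T. (2014). A direct proof for Lovett's bound on the communication complexity of low rank matrices. arXiv:1409.6366.

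\bibitem[Sherstov(2012)]{Sherstov}
Sherstov, A.~A. (2012). The communication complexity of gap Hamming distance. \emph{Theory of Computing} 8, 197--208.

\bibitem[Shi(2023)]{Shi}
Shi, P. (2023). Optimal matchmaking strategy in two-sided marketplaces. \emph{Management Science} 69(3).

\bibitem[Sims(2003)]{Sims}
Sims, C.~A. (2003). Implications of rational inattention. \emph{Journal of Monetary Economics} 50(3), 665--690.

\bibitem[Sudakov and Tomon(2023)]{ST}
Sudakov, B. and I.~Tomon (2023). Matrix discrepancy and the log-rank conjecture. arXiv:2311.18524.

\end{thebibliography}

\end{document}
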